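\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\asdimAN}{asdim_{\textnormal{AN}}}
\newcommand{\Z}{\mathbb Z}

\title{Prescribing the Assouad-Nagata dimensions of a group and a subgroup without small cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sledd showed that whenever $4\le k\le m\le n\le\infty$, some finitely generated group of asymptotic dimension $k$ and Assouad-Nagata dimension $m$ has a finitely generated subgroup of Assouad-Nagata dimension $n$. We give a short proof in which a commutator identity takes the place of small cancellation theory. The groups are explicit, and the proof also covers $k=2$ and $k=3$.
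\end{abstract}

\section{Introduction}

Asymptotic dimension ($\asdim$) and its linearly controlled version, Assouad-Nagata dimension ($\asdimAN$), are quasi-isometry invariants of finitely generated groups. Nowak \cite{Nowak} asked whether they can be finite and different. Brodskiy, Dydak, Levin and Mitra \cite[Questions 8.6 and 8.7]{BDLM} asked whether $\asdimAN$, unlike $\asdim$, can grow on passing to a finitely generated subgroup. Sledd \cite{Sledd2} settled both problems by proving the following theorem for $k\ge4$.

\begin{introtheorem}\label{main}
Let $k,m,n\in\mathbb N\cup\{\infty\}$ satisfy $2\le k\le m\le n$. Then there is a pair $H\leqslant G$ of finitely generated, recursively presented groups with
\[
\asdim(G)=k,\qquad \asdimAN(G)=m,\qquad \asdimAN(H)=n .
\]
\end{introtheorem}

We keep Sledd's strategy, which is to make a locally finite group $K$ central in both $G$ and $H$, so that it inherits two norms of different dimensions. As in \cite{Sledd2}, and earlier in \cite{BDLM} and the work of Higes \cite{Higes}, $K$ is a direct sum of finite tori placed at widely separated scales. In \cite{Sledd2} the central extensions are built over infinitely presented small cancellation groups, and this creates the two main difficulties. Estimating the norm on $K$ takes a long surgery argument on van Kampen diagrams, and bounding the dimension of the quotient takes a separate paper \cite{Sledd1}.

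A different extension removes both difficulties. We use three generators $a,b,t$, and declare the commutators $[a,t^ibt^{-i}]$ to be prescribed central elements $z_i\in K$. This device comes from P.~Hall's central extensions of $\Z\wr\Z$ \cite[Theorem 7]{Hall}. Hall's groups have infinite asymptotic dimension, but our quotient is the Bieri--Stallings subgroup of a product of two free groups \cite{Bieri,Stallings}, whose dimension is at most $2$ for an elementary reason. The norm on $K$ is estimated by counting pairs of letters in a word, and the subgroup is obtained by replacing $t$ with $t^2$.

Section \ref{hall} constructs these groups for an arbitrary sequence $(z_i)$. Section \ref{norms} specifies $K$ and computes the dimensions for a class of sequences. In Section \ref{proofs} we choose one sequence and obtain the following form of Theorem \ref{main}.

\begin{introprop}\label{mainprop}
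Let $2\le k\le m\le n\le\infty$, with $k$ finite. There is a group $\Gamma=\langle a,b,t\rangle$ with solvable word problem such that
\[
G=\Gamma\times\Z^{k-2}\qquad\text{and}\qquad H=\langle a,b,t^2\rangle\times\Z^{k-2}
\]
both have asymptotic dimension $k$, while $\asdimAN(G)=m$ and $\asdimAN(H)=n$.
\end{introprop}

Since the dimensions come out exactly, we do not need the Morita theorem or the free product formulas, which are used in \cite{Sledd2} to adjust them. Section \ref{example} writes out a presentation.

\section{Adapting a construction of Hall}\label{hall}

An \emph{$r$-chain} in a metric space $X$ is a finite sequence of points with consecutive distances at most $r$. We have $\asdim(X)\le d$ if for every $r$ there are a number $D(r)$ and a coloring of $X$ with $d+1$ colors such that the endpoints of each monochromatic $r$-chain are at distance at most $D(r)$. We have $\asdimAN(X)\le d$ if, for some constant $C$, one can take $D(r)=Cr$ for all large integers $r$. Thus $\asdim\le\asdimAN$, and both are monotone under bi-Lipschitz embeddings. Recall that $\asdim(\Z^d)=d$, and that trees have $\asdimAN\le1$ (color a vertex at distance $h$ from a root by the parity of $\lfloor h/r\rfloor$).

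Finitely generated groups carry the word norm $\|\cdot\|$ and the metric $\|g^{-1}h\|$, products carry the sum metric, and $[g,h]=ghg^{-1}h^{-1}$. We quote two standard theorems.

\begin{theorem}[{\cite[Theorems 2.5 and 5.4, Corollary 8.5]{BDLM}}]\label{sub}
Let $\dim$ denote either $\asdim$ or $\asdimAN$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\dim(X\times Y)\le\dim(X)+\dim(Y)$ for all metric spaces $X,Y$.
\item If $G$ is finitely generated and $K$ is a normal subgroup, then $\dim(G)\le\dim(K)+\dim(G/K)$. Here $G$ and $G/K$ have word metrics, and $K$ has the metric restricted from $G$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hex theorem \cite{Gale}]\label{hex}
Every coloring of $\{0,\dots,s\}^D$ with $D$ colors has a monochromatic $1$-chain, in the $\ell^\infty$ metric, that joins two opposite faces.
\end{theorem}

\subsection{The groups $\Gamma(z)$}

Let $K$ be an abelian group, written additively, and let $z=(z_i)_{i\in\Z}$ be a sequence that generates $K$. Let $A$ and $B$ be the free groups on $(a_i)_{i\in\Z}$ and $(b_i)_{i\in\Z}$. Let $\omega:A\times B\to K$ be the map that is a homomorphism in each variable and satisfies $\omega(a_i,b_j)=z_{j-i}$. As for the Heisenberg group, the rule
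\begin{equation}\label{law}
(u,v,x)(u',v',x')=\bigl(uu',\,vv',\,x+x'+\omega(u,v')\bigr)
\end{equation}
makes the set $A\times B\times K$ into a group $N$. It contains $A$, $B$ and $K$ as coordinate subgroups, $K$ is central, and $[u,v]=\omega(u,v)$ for $u\in A$ and $v\in B$.

The shift $a_i\mapsto a_{i+1}$, $b_i\mapsto b_{i+1}$ preserves $\omega$, so it defines an automorphism of $N$ fixing $K$ pointwise. Put
\[
\Gamma(z)=N\rtimes\langle t\rangle ,
\]
where $t$ has infinite order and acts by the shift. Writing $a=a_0$ and $b=b_0$, we have $a_i=t^iat^{-i}$, $b_i=t^ibt^{-i}$ and $z_i=[a,b_i]$. Hence $\{a,b,t\}$ generates $\Gamma(z)$, and we always use this generating set. The central subgroup $K$ is given the restricted norm.

\begin{lemma}\label{even}
If the sequence $z'=(z_{2i})_{i\in\Z}$ also generates $K$, then the subgroup $\langle a,b,t^2\rangle$ of $\Gamma(z)$ is isomorphic to $\Gamma(z')$.
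\end{lemma}
\begin{proof}
The maps $a_i\mapsto a_{2i}$ and $b_i\mapsto b_{2i}$ embed $A$ and $B$ in themselves, and $\omega(a_{2i},b_{2j})=z'_{j-i}$. Together with the identity of $K$ and $t\mapsto t^2$, they therefore define an injective homomorphism $\Gamma(z')\to\Gamma(z)$. It sends $a,b,t$ to $a,b,t^2$.
\end{proof}

\begin{lemma}\label{quotient}
$\asdimAN(\Gamma(z)/K)\le2$.
\end{lemma}
\begin{proof}
We have $\Gamma(z)/K=(A\times B)\rtimes\langle t\rangle$, while $A\rtimes\langle t\rangle$ and $B\rtimes\langle t\rangle$ are the free groups $F(a,t)$ and $F(b,t)$. The map
\[
\Gamma(z)/K\to F(a,t)\times F(b,t),\qquad uvt^h\mapsto(ut^h,vt^h)
\]
is an injective homomorphism, and in particular is Lipschitz. If $ut^h$ and $vt^h$ have lengths $\alpha$ and $\beta$ in these free groups, then $|h|\le\alpha$, so $uvt^h=(ut^h)t^{-h}(vt^h)$ has length at most $2\alpha+\beta$. The map is thus a bi-Lipschitz embedding into a product of two trees, and Theorem \ref{sub}(a) applies.
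\end{proof}

\subsection{Lengths of central elements}

The next lemma is all that we need to know about the norm on $K$. For similar estimates in Hall's groups, including the analogue of (a), see \cite[Section 3]{Vandeputte}.

\begin{lemma}\label{length}
Let $r$ be a positive integer.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $x\in K$ and $\|x\|\le r$, then $x$ is a sum of at most $r^2$ terms $\pm z_i$ with $|i|\le r$.
\item If $I\subseteq\{1,\dots,r\}$, then $\bigl\|\sum_{i\in I}z_i\bigr\|\le8r$.
\item If $1\le i\le r$ and $M$ is an integer with $|M|\le r^2$, then $\|Mz_i\|\le16r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a word of length at most $r$ representing $x\in K$. Its exponent sum in $t$ is zero. Moving the letters $t^{\pm1}$ to the right expresses $x$ as a product of at most $r$ letters $a_i^{\pm1}$, $b_j^{\pm1}$, any two of whose indices differ by at most $r$. By \eqref{law}, the $K$-coordinate of this product has one term $\pm z_{j-i}$ for each pair consisting of a letter $a_i^{\pm1}$ and a later letter $b_j^{\pm1}$. This proves (a).

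For integers $h,f_1,\dots,f_r$ we have
\[
h\sum_{i=1}^r f_iz_i=\bigl[a^h,\ b_1^{f_1}\cdots b_r^{f_r}\bigr]=\bigl[a^h,\ tb^{f_1}tb^{f_2}\cdots tb^{f_r}t^{-r}\bigr].
\]
If $|h|\le r$ and $\sum|f_i|\le r$, the last word has length at most $8r$. Taking $h=1$ gives (b). For (c), write $M=r\alpha+\beta$ with $|\alpha|,|\beta|\le r$, and apply the estimate to $r(\alpha z_i)$ and to $\beta z_i$.
\end{proof}

\section{Varying the norm on a sum of finite tori}\label{norms}

Throughout this section, fix $0\le p\le q\le\infty$. For $j\ge3$ let $s_j=2^{2^j}$, so that $s_{j+1}=s_j^2$, and put
\[
K=\bigoplus_{j\ge3}\bigl(\Z/s_j^4\Z\bigr)^{\min(j,q)} .
\]
We call the $j$th summand \emph{block $j$}. The coordinates of $K$ are indexed by the pairs $(j,c)$ with $j\ge3$ and $1\le c\le\min(j,q)$, and $(j,c)$ always denotes such a pair. Write $e_{j,c}$ for the standard generators, $x_{j,c}$ for the coordinates of $x\in K$, and $|x_{j,c}|$ for the least absolute value of an integer representing $x_{j,c}$. Call $(j,c)$ \emph{long} if $c\le p$, and \emph{short} otherwise.

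\begin{definition}
A sequence $z:\Z\to K$ has \emph{type $p$} if it vanishes outside the disjoint intervals $[s_j,4s_j]$, $j\ge3$, and its nonzero values on $[s_j,4s_j]$ are exactly
\begin{itemize}
\item the generators $e_{j,c}$ of block $j$, and
\item the multiples $2^\nu e_{j,c}$ with $(j,c)$ short and $1\le\nu<2^{j+2}=\log_2(s_j^4)$.
\end{itemize}
\end{definition}

Fix a sequence $z$ of type $p$, and give $K$ the norm restricted from $\Gamma(z)$. The powers of $2$ make the short coordinates cheap. As a result, only the long coordinates of a single block matter at any one scale.

\begin{lemma}\label{coords}
Let $x\in K$, and let $r$ be a positive integer.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\|x\|\le r$, then $x_{j,c}=0$ whenever $s_j>r$, and $|x_{j,c}|\le r^2$ whenever $(j,c)$ is long.
\item If $x$ is supported on the short coordinates of blocks $3,\dots,j$, then $\|x\|\le32s_j$.
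\item If $r\ge s_j$ and $|M|\le r^2$, then $\|Me_{j,c}\|\le64r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $(j,c)$-coordinate of $z_i$ is $0$ if $i<s_j$, and is always $0$ or $1$ if $(j,c)$ is long. So (a) follows from Lemma \ref{length}(a). In (b), expanding each coordinate in base $2$ gives $x=\sum_{i\in I}z_i$ for some $I\subseteq\{1,\dots,4s_j\}$, and Lemma \ref{length}(b) applies. In (c), $e_{j,c}=z_i$ for some $1\le i\le4r$, and Lemma \ref{length}(c) applies with $4r$ in place of $r$.
\end{proof}

\begin{lemma}\label{kernel}
$\asdim(K)=0$ and $\asdimAN(K)\le p$.
\end{lemma}
\begin{proof}
The finitely many elements of $K$ of norm at most $r$ generate a finite subgroup, and every $r$-chain in $K$ lies in one of its cosets. Hence $\asdim(K)=0$.

For the second claim we may assume $p<\infty$. Given an integer $r\ge s_3$, choose $j$ with $s_j\le r<s_{j+1}$. We first use a standard pigeonhole argument to color $K$ with $p+1$ colors so that
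\begin{equation}\label{drift}
|x_{j,c}|\le2pr^2\quad\text{for each long coordinate $(j,c)$ of block $j$,}
\end{equation}
whenever $x$ is the difference of the endpoints of a monochromatic $r$-chain.

If $p=0$ or $s_j^4\le2pr^2$, one color is enough. Otherwise $s_j^4\ge(p+1)r^2$, and we cut the circle $\mathbb R/s_j^4\Z$ into $(p+1)\lfloor s_j^4/((p+1)r^2)\rfloor$ equal half-open arcs. Their length lies between $r^2$ and $2r^2$. Label the arcs cyclically by $0,\dots,p$. An element of $K$ has at most $p$ long coordinates in block $j$, so we can color it by a label whose arcs contain none of them. Along a monochromatic $r$-chain, each of these coordinates avoids the arcs with that label, and moves in steps of at most $r^2$ by Lemma \ref{coords}(a). It therefore stays within $p$ consecutive arcs, which gives \eqref{drift}.

Now let $x$ be such a difference of endpoints. By Lemma \ref{coords}(a), applied to each step of the chain, $x$ vanishes on all blocks beyond $j$. Split $x$ into three parts.
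\begin{itemize}
\item The part on the short coordinates has norm at most $32r$, by Lemma \ref{coords}(b).
\item A long coordinate in a block $i<j$ has $|x_{i,c}|\le s_i^4=s_{i+1}^2$. By Lemma \ref{coords}(c), these coordinates together contribute at most $64p\sum_{i<j}s_{i+1}\le128ps_j\le128pr$.
\item A long coordinate in block $j$ has $|x_{j,c}|\le(2pr)^2$ by \eqref{drift}. By Lemma \ref{coords}(c), these coordinates together contribute at most $128p^2r$.
\end{itemize}
Thus $\|x\|\le128(p+1)^2r$.
\end{proof}

The matching lower bound comes from large discrete cubes, as in \cite{BDL,Higes}. See \cite{DS} for an earlier use of the Hex theorem in this setting.

\begin{proposition}\label{dims}
Let $z$ have type $p$, let $2\le k<\infty$, and let $G=\Gamma(z)\times\Z^{k-2}$. Then $\asdim(G)=k$ and $\asdimAN(G)=k+p$.
\end{proposition}
\begin{proof}
Lemma \ref{quotient} and Theorem \ref{sub}(a) give $\asdim(G/K)\le\asdimAN(G/K)\le k$. Both upper bounds now follow from Lemma \ref{kernel} and Theorem \ref{sub}(b).

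Since $[a,b]=z_0$ is trivial, the subgroup $L=\langle a,b\rangle\times\Z^{k-2}$ is abelian. The exponent sums of $a$ and $b$, together with the projection to $\Z^{k-2}$, define a $1$-Lipschitz homomorphism $G\to\Z^k$. It kills $K$ and sends the $k$ generators $g_1,\dots,g_k$ of $L$ to the standard basis. Hence $L$ is an isometric copy of $\Z^k$, so $\asdim(G)\ge k$. Moreover, for $w\in L$ and $x\in K$,
\begin{equation}\label{split}
\|w\|\le\|wx\|,\qquad\text{and therefore}\qquad \|x\|\le2\|wx\| .
\end{equation}

It remains to show that $\asdimAN(G)\ge k+d$ for every integer $d$ with $0\le d\le p$. Put $D=k+d$. Take any $j\ge\max(d,3)$, write $s=s_j$, and let $f:\Z^D\to LK$ be the homomorphism sending the standard basis to the commuting elements
\[
g_1^s,\ \dots,\ g_k^s,\quad s^2e_{j,1},\ \dots,\ s^2e_{j,d}.
\]
Each of these has norm at most $64s$, by Lemma \ref{coords}(c). Color $G$ with $D$ colors in any way, and pull the coloring back by $f$ to $\{0,\dots,s\}^D$. Theorem \ref{hex} then yields a monochromatic $64Ds$-chain in $G$ whose endpoints are at distance $\|f(y)\|$, where some coordinate of $y\in\Z^D$ equals $s$.

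Write $f(y)=wx$ with $w\in L$ and $x\in K$. If that coordinate is among the first $k$, then $\|w\|\ge s^2$. Otherwise $|x_{j,c}|=s^3$ for some long $(j,c)$, and Lemma \ref{coords}(a) gives $\|x\|\ge s^{3/2}$. In either case $\|f(y)\|\ge s^{3/2}/2$ by \eqref{split}. The ratio of $s^{3/2}/2$ to $64Ds$ tends to infinity with $j$, so linear control with $D$ colors is impossible. Hence $\asdimAN(G)\ge D$.
\end{proof}

\section{Proof of the main result}\label{proofs}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $p=m-k$ and $q=n-k$, and let $K$ be as in Section \ref{norms}. We place the generators of $K$ at even indices and their multiples at odd indices:
\begin{equation}\label{sequence}
\begin{aligned}
z_{2s_j+2c}&=e_{j,c} &&\text{for all }(j,c),\\
z_{2s_j+2(j\nu+c)-1}&=2^\nu e_{j,c} &&\text{for all $(j,c)$ with $c>p$, and }1\le\nu<2^{j+2},
\end{aligned}
\end{equation}
and $z_i=0$ for all other $i$. For fixed $j$ the numbers $j\nu+c$ are distinct, since $1\le c\le j$, and they are at most $j2^{j+2}\le2^{2j+2}\le s_j$, since $j\ge3$. So the indices in \eqref{sequence} are distinct and lie in $[2s_j,4s_j]$, and $z$ has type $p$.

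The nonzero terms of $z'=(z_{2i})$ are $z'_{s_j+c}=e_{j,c}$. Hence $z'$ has type $q$, the type for which no coordinate is short. Let $\Gamma=\Gamma(z)$. Then $\langle a,b,t^2\rangle\cong\Gamma(z')$ by Lemma \ref{even}. Proposition \ref{dims}, applied to $z$ and to $z'$, gives
\[
\asdim(G)=\asdim(H)=k,\qquad\asdimAN(G)=k+p=m,\qquad\asdimAN(H)=k+q=n .
\]
Finally, $z$ is computable, so \eqref{law} computes the normal form $(u,v,x)t^h$ of any word in $a,b,t$. This solves the word problem in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k$ is finite, take $G$ and $H$ from Proposition \ref{mainprop}. They are finitely generated and have solvable word problem, so they are recursively presented. If $k=\infty$, then $m=n=\infty$, and we take
\[
G=H=\Z\wr\Z=\langle a,t\mid[a,t^iat^{-i}]:i\ge1\rangle .
\]
This group contains $\Z^d$ for every $d$, so $\asdimAN(G)\ge\asdim(G)=\infty$.
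\end{proof}

\section{A concrete example}\label{example}

Take $k=m=2$ and $n=\infty$, and abbreviate $\gamma_i=[a,t^ibt^{-i}]$ for $i\in\Z$. The group $G$ of Proposition \ref{mainprop} is presented on $a,b,t$ by the following relations. Every $\gamma_i$ commutes with $a$, $b$ and $t$. For $j\ge3$, $1\le c\le j$ and $1\le\nu<2^{j+2}$,
\[
\gamma_{2s_j+2c}^{\,s_j^4}=1,\qquad \gamma_{2s_j+2(j\nu+c)-1}=\gamma_{2s_j+2c}^{\,2^\nu}.
\]
All the remaining $\gamma_i$ equal $1$. Indeed, these relations hold in $\Gamma(z)$, and they suffice to bring any word to its normal form. The group $G$ has Assouad-Nagata dimension $2$, while its subgroup $\langle a,b,t^2\rangle$ has infinite Assouad-Nagata dimension.

\end{document}
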